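\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rD}{{\rm D}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Pg}{P_{\rm global}}
\newcommand{\myStep}[2]{\medskip\noindent{\bf Step #1} --- #2\\}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\title{Period-doubling and chaos at resonant grazing bifurcations.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A grazing bifurcation of an impact oscillator is resonant when the square-root term drops out of the $p^{\rm th}$ iterate of the Poincar\'e map. Simpson and Ghosh proved that such a point emits a curve of saddle-node bifurcations and a curve on which a single-impact solution has multiplier $-1$. They left open whether the second curve gives non-degenerate period-doubling, and of which criticality. We settle this for every $p \ge 1$ with an explicit criterion that needs no new derivatives. We also follow the period-doubled solution all the way to its grazing bifurcation and determine its stability throughout. For $p \ge 2$ we prove that a generic resonant point emits a wedge of horseshoes and a curve of homoclinic tangencies. Hence it is a limit of parameter values with strange attractors, and of parameter values with infinitely many stable periodic solutions. For the linear impact oscillator these chaotic phenomena occur at every resonance with $p \ge 2$, and with light damping the period-doubling there is supercritical.
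\end{abstract}

\section{Introduction}

An oscillator placed near a rigid wall starts to hit the wall when a periodic motion touches it with zero velocity. This event is a {\em grazing bifurcation}. The simplest motions it creates make $p$ loops near the grazing orbit and have one impact per period. They were termed maximal by Chin {\em et al.}~\cite{ChOt94}, and as in \cite{SiGh26} we call them $p$-loop MPSs (maximal periodic solutions). The Poincar\'e map has a square-root singularity \cite{No91}, so MPSs are usually born unstable.

Resonance provides an exception. Ivanov \cite{Iv93} and Foale \cite{Fo94} found that at special forcing frequencies the one-loop MPS of a linear oscillator can be born stable. Nordmark \cite{No01} and Thota {\em et al.}~\cite{ThZh06} considered $p \ge 2$. Zhao and Dankowicz \cite{ZhDa06} used higher-order truncations of the local map to predict bifurcation curves near such points, and Yin {\em et al.}~\cite{YiWe20} surveyed the nearby dynamics numerically.

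The closest work to ours is that of Simpson and Ghosh \cite{SiGh26}. For general one-degree-of-freedom oscillators they proved that two curves leave a resonant point with quadratic tangency to the grazing curve. On one the MPS has a saddle-node bifurcation, and on the other it has a multiplier $-1$. They did not establish that the latter is a non-degenerate period-doubling bifurcation, and asked whether a simple criterion governs its criticality. They also noted that the period-doubled solution grazes along a further curve, which they did not compute.

Rigorous results on chaos have addressed non-resonant grazing. Kryzhevich \cite{Kr11} gave conditions for horseshoes, and chaotic attractors of the truncated square-root map were obtained in \cite{LiCh17,MiLi19}. Recently Goodman and Simpson \cite{GoSi26} observed chaos numerically beside the resonances of the undamped linear oscillator, and suggested that a local analysis might prove its existence.

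Here we extend the unfolding of \cite{SiGh26} in two directions. First, for all $p \ge 1$ we determine the criticality, the exact region in which the period-doubled solution exists, and its stability over this region. Second, for $p \ge 2$ we show that the generic unfolding contains horseshoes, homoclinic tangencies, and strange attractors. These results concern the hybrid system itself rather than a truncation, and every condition is expressed through quantities already present in \cite{SiGh26}.

We borrow three ideas. As with the VIVID function of \cite{GhSi25,SiGh26}, we remove the singularity by treating impact velocities as unknowns. We find period-two solutions by the standard device of splitting the equations into even and odd parts. We construct chaotic orbits by continuation from an anti-integrable limit, in the manner of \cite{AuAb90,MaMe92}. Such a limit is available because two impacts one loop apart almost decouple the past of an orbit from its future.

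The theorems are stated in \S\ref{sec:results} and applied to the linear oscillator in \S\ref{sec:example}. Their proofs occupy \S\ref{sec:doubled} and \S\ref{sec:chaos}, and \S\ref{sec:conc} lists what remains open.

\section{Main results}
\label{sec:results}

\subsection{Impacting hybrid systems at resonance}

We adopt the setting of \cite{SiGh26}. Position $x$, velocity $y$, and forcing phase $z$ (taken modulo $2\pi$) obey
\begin{equation}
\begin{aligned}
&\dot{x} = y, \quad \dot{y} = F\left(x,y,\tfrac{z}{\omega}\right), \quad \dot{z} = \omega, && \text{for } x \le 0, \\
&(y,z) \mapsto R(y,z) = \big( {-y}\,\Phi(y,z),\, z + y\,\Psi(y,z) \big), && \text{when } x = 0,\ y > 0,
\end{aligned}
\label{eq:sys}
\end{equation}
where $\omega > 0$ and $\Phi > 0$. The functions $F$, $R$, and $\omega$ may depend on parameters $\mu,\eta \in \mathbb{R}$. They are $C^k$ with $k \ge 5$, and are extended smoothly to $x > 0$ and $y < 0$.

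Suppose that for $\mu = 0$ and all small $\eta$ the ODEs have a periodic orbit $\Gamma_\eta$ in $x \le 0$, continuous in $\eta$, that meets $x=0$ only at a point $(0,0,z_\eta)$ where $F < 0$. Let $\Pi$ be a small piece of the plane $y=0$ about this point, and let $\Pg(x,z)$ be the return map to $\Pi$ with the wall ignored. One application of $\Pg$ is a {\em loop}. Let $A = (a_{ij})$ be the Jacobian matrix of $\Pg$ at $(0,z_\eta)$ with $\mu = 0$, and let $\tau$ and $\delta$ be its trace and determinant. If $1-\tau+\delta \ne 0$ this fixed point persists, and we denote its first component by $x^*$.

Fix $p \ge 1$. From here on, constants are evaluated at the grazing point with $\mu = \eta = 0$. Put $\phi = \Phi$, $\psi = \Psi$, $\gamma = -F$, $E = \delta^{p/2}$, and
\[
\alpha = 1 + \phi - \frac{\gamma \psi}{\omega}, \quad
\beta = (1-\tau+\delta) \frac{\partial x^*}{\partial \mu}, \quad
f_p = \frac{d (A^p)_{12}}{d \eta}, \quad
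\xi_p = \frac{\partial^2 (\Pg^p)_1}{\partial z^2}.
\]

\begin{assumption}
\label{ass}
We have $0 < \delta < 1$, $|\tau| < 1+\delta$, $\beta \ne 0$, $f_p \ne 0$, and $\phi^2 E < 1$. If $p = 1$, then $a_{12} = 0$ and $\alpha > 0$. If $p \ge 2$, then $\tau = 2\sqrt{\delta} \cos \frac{\pi}{p}$ and $\alpha a_{12} > 0$.
\end{assumption}

The condition $f_p \ne 0$ is equivalent to the condition $a_{12}' \ne 0$ or $\kappa_p' \ne 0$ of \cite{SiGh26}. The only requirement not made there is $\phi^2 E < 1$, which is automatic if the coefficient of restitution $\phi$ is at most $1$.

\subsection{Coefficients and rescaled parameters}

Let $(a,d) = (a_{11},a_{22})$ if $p=1$, and $a = d = -E$ if $p \ge 2$. These are the eigenvalues of $A^p$, so $|a|,|d| < 1$. Define
\[
b = a\phi^2, \qquad D = bd = \phi^2 E^2, \qquad Q = \frac{\alpha^2 \omega^2 \xi_p}{\gamma}, \qquad
s^\pm = (1 \mp d)(b \mp 1) + \frac{Q}{1-d}.
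\]
Then $0 < D < 1$, and $s^\pm$ are the constants $s_p^\pm$ of \cite{SiGh26}. We replace $\mu$ and $\eta$ by the non-zero multiples
\begin{equation}
m = \frac{2\gamma(1-a)\beta}{1-\tau+\delta}\,\mu, \qquad \nu = \alpha \omega f_p\, \eta .
\label{eq:mnu}
\end{equation}
In these terms, \cite{SiGh26} shows that if $s^\pm \ne 0$ then a $p$-loop MPS has a saddle-node bifurcation at $m = \frac{\nu^2}{(1-d)s^+} + O(\nu^3)$ for $s^+\nu > 0$, and a multiplier $-1$ at $m = \frac{(2s^- - s^+)\nu^2}{(1-d)(s^-)^2} + O(\nu^3)$ for $s^-\nu > 0$.

\subsection{Unfolding the period-doubling bifurcation}

Define
\[
\ell = 1 - b - \frac{Q}{(1+d)^2}, \qquad
\sigma = (1-d)\,s^-\ell, \qquad
C(r) = \frac{1}{(s^-)^2}\left( \frac{2s^- - s^+}{1-d} + \ell r^2 \right).
\]

\begin{theorem}[criticality, $p \ge 1$]
\label{th:crit}
Suppose Assumption \ref{ass} holds and $\sigma \ne 0$. There is a $C^{k-1}$ function $m_{\rm PD}(\nu) = C(0)\nu^2 + O(\nu^3)$ such that, for small $\nu$ with $s^-\nu > 0$, a $p$-loop MPS undergoes a non-degenerate period-doubling bifurcation at $m = m_{\rm PD}(\nu)$. The bifurcation is supercritical if $\sigma < 0$ and subcritical if $\sigma > 0$.
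\end{theorem}

By a {\em doubled solution} we mean a periodic solution of $2p$ loops that has two distinct impacts, $p$ loops apart, and no other contact with the wall. Let $r_{\rm GZ} = 1$ if $p=1$, and $r_{\rm GZ} = \frac{1-E}{1+E}$ if $p \ge 2$. When $\sigma < 0$ let
\[
r_2 = \sqrt{\frac{2(1+D^2)}{2(1+D^2) - \sigma}} < 1 .
\]

\begin{theorem}[the doubled solution, $p \ge 1$]
\label{th:branch}
Suppose Assumption \ref{ass} holds and $\sigma \ne 0$. There are a neighbourhood of $\Gamma_0$ and a function $m_{\rm GZ}(\nu) = C(r_{\rm GZ})\nu^2 + O(\nu^3)$ with the following properties for small $(m,\nu)$. The neighbourhood contains a doubled solution if and only if $s^-\nu > 0$ and $m$ lies strictly between $m_{\rm PD}(\nu)$ and $m_{\rm GZ}(\nu)$. This solution is unique, and it grazes the wall at $m = m_{\rm GZ}(\nu)$.
\begin{enumerate}
\item[(a)] If $\sigma > 0$, it is always a saddle.
\item[(b)] If $\sigma < 0$ and $r_2 > r_{\rm GZ}$, it is always asymptotically stable.
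\item[(c)] If $\sigma < 0$ and $r_2 < r_{\rm GZ}$, one of its multipliers passes through $-1$ at a value $m_2(\nu) = C(r_2)\nu^2 + O(\nu^3)$. It is asymptotically stable between $m_{\rm PD}$ and $m_2$, and a saddle between $m_2$ and $m_{\rm GZ}$.
\end{enumerate}
\end{theorem}

\subsection{Horseshoes and homoclinic tangencies}

Now let $p \ge 2$ and
\[
\Lambda = Q - \phi^2 E - E^2 .
\]
By a {\em horseshoe} we mean a compact set of impacts, belonging to orbits that never graze, on which the first return map is topologically conjugate to the full shift on two symbols.

\begin{theorem}[horseshoes, $p \ge 2$]
\label{th:horse}
Suppose Assumption \ref{ass} holds with $p \ge 2$ and $\Lambda \ne 0$, and let $J \subset (0,1)$ be compact. For all sufficiently small $\nu$ with $\Lambda\nu > 0$, and all $\lambda \in J$, the system has a horseshoe at $m = \lambda\nu^2/\Lambda$. The same is true for every compact $J \subset (-\infty,1)$ if
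\begin{equation}
\Lambda > 0 \quad \text{and} \quad \Lambda q^2 > D(2q+E), \qquad \text{where } q = \sqrt{E^2+\Lambda} - E .
\label{eq:extra}
\end{equation}
\end{theorem}

The value $\lambda = 0$ corresponds to the grazing curve itself. The next result treats the end point $\lambda = 1$. A saddle is {\em dissipative} if the product of its multipliers has modulus less than $1$.

\begin{theorem}[homoclinic tangencies, $p \ge 2$]
\label{th:tang}
Suppose Assumption \ref{ass} holds with $p \ge 2$ and $\Lambda \notin \{0, DE\}$. There is a $C^{k-3}$ function
\[
m_{\rm HT}(\nu) = \frac{\nu^2}{\Lambda} + O(\nu^3)
\]
such that, for small $\nu$ with $\Lambda\nu > 0$, a dissipative saddle periodic solution has a quadratic homoclinic tangency at $m = m_{\rm HT}(\nu)$. The tangency unfolds with non-zero speed as $m$ varies. Neither the periodic solution nor the homoclinic orbit grazes the wall.
\end{theorem}

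The orbits in both theorems lie within distance $O(\nu)$ of $\Gamma_0$. By a {\em strange attractor} we mean the support of an ergodic SRB measure, for a return map, that has a positive Lyapunov exponent and a basin of positive area.

\begin{corollary}
\label{co:strange}
In Theorem \ref{th:tang} suppose the system is $C^\infty$, and fix a small $\nu$ with $\Lambda\nu > 0$. Every neighbourhood of $m_{\rm HT}(\nu)$ contains
\begin{enumerate}
\item[(a)] a set of $m$, residual in an interval, for which there are infinitely many asymptotically stable periodic solutions, and
\item[(b)] a set of $m$ of positive Lebesgue measure for which there is a strange attractor.
\end{enumerate}
\end{corollary}

\section{The linear impact oscillator}
\label{sec:example}

\subsection{Criticality and chaos at each resonance}

Consider
\begin{equation}
\ddot{x} + 2\zeta\dot{x} + x + 1 = \mathcal{A}\cos(\omega t), \qquad \dot{x} \mapsto -\phi\dot{x} \ \text{ at } x = 0,
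\label{eq:osc}
\end{equation}
with $0 < \zeta < 1$ and $0 < \phi \le 1$. We take the following facts from \cite[\S 3 and Appendix B]{SiGh26}. Grazing occurs at $\mathcal{A}_{\rm graz} = \sqrt{(1-\omega^2)^2 + 4\zeta^2\omega^2}$. Resonant frequencies $\omega^*$ are those for which $\sqrt{1-\zeta^2}/\omega^*$ equals $\frac{n}{2}$ (for $p=1$) or $n + \frac{1}{2p}$ (for $p \ge 2$), where $n \ge 1$ is an integer. With $\mu = \mathcal{A} - \mathcal{A}_{\rm graz}$ and $\eta = \omega - \omega^*$, Assumption \ref{ass} holds and $E = {\rm e}^{-2\pi p\zeta/\omega^*}$. We have $a = d = E$ if $p=1$ and $n$ is even, and $a = d = -E$ otherwise. In all cases
\begin{gather*}
Q = (1+\phi)^2(d^2-d), \qquad s^\pm = \mp(1 \pm \phi d)^2, \\
m = \frac{2(\omega^*)^2(1-d)}{\mathcal{A}_{\rm graz}(\omega^*)}\,\mu, \qquad \nu = -2\pi p(1+\phi)d\,\eta .
\end{gather*}

\begin{proposition}
\label{pr:osc}
The equation $(1+\phi^2E)(1-E)^2 = (1+\phi)^2E(1+E)$ has a unique root $E^* \in (0,1)$, and $3 - 2\sqrt{2} \le E^* < \frac13$. At the resonances of \eqref{eq:osc} the following hold.
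\begin{enumerate}
\item[(a)] If $p=1$ and $n$ is even, the period-doubling is subcritical.
\item[(b)] In all other cases it is supercritical if $E > E^*$ and subcritical if $E < E^*$.
\item[(c)] If $p \ge 2$, then \eqref{eq:extra} holds, and Theorems \ref{th:horse} and \ref{th:tang} and Corollary \ref{co:strange} apply for $\omega > \omega^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $s^- > 0$, the sign of $\sigma$ is that of $\ell$. If $d = E$ then $Q < 0$ and $b < 1$, so $\ell > 0$. If $d = -E$ then $\ell$ has the sign of
\[
1 - \frac{(1+\phi)^2E}{1+\phi^2E} \cdot \frac{1+E}{(1-E)^2}.
\]
This decreases strictly from $1$ to $-\infty$ as $E$ increases over $(0,1)$, and is strictly decreasing in $\phi \in [0,1]$. It vanishes at $(\phi,E) = (0,\frac13)$ and $(1,3-2\sqrt2)$. This proves (a), (b), and the claims about $E^*$.

For (c), we have $\Lambda = E(1+2\phi) + E^2\phi(2+\phi) > DE$. Since $q(q+2E) = \Lambda > E\phi(E\phi+2E)$, we have $q > E\phi$. Hence $\Lambda q^2 > Eq^2 + 2E\phi q^2 > D(E+2q)$.
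\end{proof}

\subsection{A lightly damped example}

Take $\zeta = 0.02$ and $\phi = 0.9$, as in \cite{SiGh26}. Six of the seven resonances displayed there have $d = -E$ with $E > 0.44$, so their period-doubling curves are supercritical near resonance. This contrasts with the impression reported in \cite[\S 6]{SiGh26} that the period-doublings of \eqref{eq:osc} are all subcritical. Proposition \ref{pr:osc} is local, and does not exclude a change of criticality further along a curve.

The resonance $p=2$, $n=1$ is the one associated in \cite{SiGh26} with the experiments of Pavlovskaia {\em et al.}~\cite{PaIn10}. Here $E \approx 0.7304$, $\ell \approx -61.16$, and $\Lambda \approx 3.437$, and case (c) of Theorem \ref{th:branch} applies. Our formulas give curves $\mu = c\eta^2 + O(\eta^3)$, $\eta > 0$, with the following coefficients.
\begin{center}
\begin{tabular}{lc}
Bifurcation & $c$ \\ \hline
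supercritical period-doubling of the two-loop MPS & $21.35$ \\
multiplier $-1$ of the doubled solution & $18.09$ \\
homoclinic tangency & $14.45$ \\
grazing of the doubled solution & $11.57$
\end{tabular}
\end{center}
The first value agrees with \cite{SiGh26}.

\section{Calculations for period-doubled solutions}
\label{sec:doubled}

In \S\ref{sub:coords} we derive smooth equations that link successive impacts. We solve them for period two in \S\ref{sub:surface}, compute multipliers in \S\ref{sub:mult}, and prove Theorems \ref{th:crit} and \ref{th:branch} in \S\ref{sub:main1}.

\subsection{Equations for successive impacts}
\label{sub:coords}

On $\Pi$ we use the coordinates
\[
X = 2\gamma x, \qquad U = -\frac{\gamma}{\alpha\omega}(z - z_\eta).
\]
Note that $z_\eta$ is $C^k$ because $I-A$ is invertible. We write $\cO_j$ for terms of order at least $j$. We write $\cR_j$ for a $C^k$ function whose Taylor expansion has no monomial of weight below $j$, where $X$ and $m$ have weight two and all other variables have weight one.

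For $p \ge 2$, the Cayley--Hamilton theorem gives
\begin{equation}
A^i = S_i A - \delta S_{i-1} I, \qquad S_i = \delta^{\frac{i-1}{2}}\,\frac{\sin(i\pi/p)}{\sin(\pi/p)} .
\label{eq:Ai}
\end{equation}
Thus $S_0 = S_p = 0$, $S_1,\ldots,S_{p-1} > 0$, and $A^p = -EI$. So for every $p \ge 1$ the matrix $A^p$ is lower triangular with diagonal $(a,d)$. The origin is fixed whenever $m = 0$. By the definitions of $Q$ and $\nu$,
\begin{equation}
\Pg^p(X,U) = \left( aX + QU^2 - 2\nu U + m + \cR_3,\ dU + \cR_2 \right).
\label{eq:Pp}
\end{equation}
The coefficient of $m$ is $1$ because, by \eqref{eq:mnu}, the fixed point has $X = \frac{m}{1-a}$ to first order.

Following \cite{No91}, we attach two virtual points of $\Pi$ to an impact at $(0,y,z)$. The point $P_{\rm in}$ is reached by flowing from $(0,y,z)$, and $P_{\rm out}$ by flowing backwards from its image under the reset. The flow from $(0,y,z)$ reaches $\Pi$ at position $y^2\big(\frac{1}{2\gamma} + \cO_1\big)$ and phase $z + y\big(\frac{\omega}{\gamma} + \cO_1\big)$. So the phase of $P_{\rm in}$ exceeds that of $P_{\rm out}$ by $y\big(\frac{\alpha\omega}{\gamma} + \cO_1\big)$.

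We label the impact by $(y,u)$, where $u$ is the $U$-coordinate of $P_{\rm out}$. This is a $C^k$ change of variables, and
\begin{equation}
P_{\rm in}(y,u) = \left( y^2(1+\cO_1),\ u - y(1+\cO_1) \right), \qquad
P_{\rm out}(y,u) = \left( y^2(\phi^2+\cO_1),\ u \right).
\label{eq:inout}
\end{equation}
Both maps are $C^k$ and are defined for either sign of $y$.

An impact $(y',u')$ follows $(y,u)$ after $j$ loops when
\begin{equation}
\Pg^j \left( P_{\rm out}(y,u) \right) - P_{\rm in}(y',u') = 0 .
\label{eq:link}
\end{equation}
For $j = p$ we call the left-hand side $V(y,u,y',u')$. Its components are
\begin{equation}
\begin{split}
V_1 &= by^2 + Qu^2 - 2\nu u + m - y'^2 + \cR_3, \\
V_2 &= du + y' - u' + \cR_2 .
\end{split}
\label{eq:V}
\end{equation}
A chain of solutions to \eqref{eq:link} is {\em admissible} if every impact has $y > 0$ and every intermediate crossing of $\Pi$ has $X < 0$. Admissible chains are exactly the impact sequences of orbits near $\Gamma_0$ that do not graze. For $j = p \ge 2$, \eqref{eq:Ai} shows that the intermediate crossings have
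\begin{equation}
X^{(i)} = -2\alpha\omega a_{12} S_i\, u + \cR_2, \qquad i = 1,\ldots,p-1,
\label{eq:inter}
\end{equation}
and here each coefficient of $u$ is negative.

\subsection{The surface of period-two solutions}
\label{sub:surface}

For the rest of \S\ref{sec:doubled} we assume $\sigma \ne 0$ and put $\ee = \nu/s^-$.

\begin{lemma}
\label{le:surface}
Near the origin, the solutions of $V(y_0,u_0,y_1,u_1) = V(y_1,u_1,y_0,u_0) = 0$ with $(y_0,u_0) \ne (y_1,u_1)$ are parametrised by $\nu$ and $h = \frac12(y_0-y_1) \ne 0$. The parametrisation extends to a $C^{k-1}$ function on a neighbourhood of $(h,\nu) = (0,0)$, with
\begin{equation}
\begin{gathered}
y_{0,1} = \ee \pm h + \cO_2, \qquad u_{0,1} = \frac{\ee}{1-d} \pm \frac{h}{1+d} + \cO_2, \\
m = \cM(h,\nu) = C(0)\nu^2 + \ell h^2 + \cO_3 .
\end{gathered}
\label{eq:surface}
\end{equation}
Changing the sign of $h$ exchanges the two impacts and leaves $\cM$ unchanged.
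\end{lemma}

\begin{proof}
Write $y_{0,1} = \bar{y} \pm h$ and $u_{0,1} = \bar{u} \pm \tilde{u}$. The half-sums and half-differences of the equations are
\begin{align}
(b-1)(\bar{y}^2+h^2) + Q(\bar{u}^2+\tilde{u}^2) - 2\nu\bar{u} + m + \cR_3 &= 0, \label{eq:e1} \\
\bar{y} - (1-d)\bar{u} + \cR_2 &= 0, \label{eq:e2} \\
(1+d)\tilde{u} - h + \cR_2 &= 0, \label{eq:o2} \\
2(1+b)\bar{y}h + 2Q\bar{u}\tilde{u} - 2\nu\tilde{u} + \cR_3 &= 0. \label{eq:o1}
\end{align}
The first two are even in $(h,\tilde{u})$, and the last two are odd. At the origin the Jacobian matrix of \eqref{eq:e1}--\eqref{eq:o2} with respect to $(m,\bar{u},\tilde{u})$ is triangular with diagonal $(1,d-1,1+d)$. So these three variables are $C^k$ functions of $(\bar{y},h,\nu)$, and
\begin{equation}
\bar{u} = \frac{\bar{y}}{1-d} + \cO_2, \qquad \tilde{u} = \frac{h}{1+d} + \cO_2, \qquad
m = \frac{2\nu\bar{y} - s^+\bar{y}^2}{1-d} + \ell h^2 + \cO_3 .
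\label{eq:three}
\end{equation}
By uniqueness, $\bar{u}$ and $m$ are even in $h$, and $\tilde{u}$ is odd. In particular the impacts coincide if and only if $h = 0$.

After substitution the left-hand side of \eqref{eq:o1} is odd in $h$. It therefore factors as
\[
\frac{2h}{1+d}\left( s^-\bar{y} - \nu + \cO_2 \right),
\]
where the bracket is $C^{k-1}$ and even in $h$. For $h \ne 0$ the bracket must vanish. Since $s^- \ne 0$, this determines $\bar{y} = \ee + \cO_2$ as a $C^{k-1}$ function of $(h,\nu)$, even in $h$. Inserting it into \eqref{eq:three} gives \eqref{eq:surface}.
\end{proof}

Setting $h = 0$ in \eqref{eq:three}, with $\bar{y} = y$ left free, gives the family of $p$-loop MPSs.

\subsection{Stability multipliers}
\label{sub:mult}

Let $T_1$ and $D_1$ be the sum and product of the multipliers of the MPS, as functions of $(y,\nu)$. Let $T_2$ and $D_2$ be those of the period-two solution, as functions of $(h,\nu)$. Define
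\[
\Theta^\pm = y_0 y_1 \left( T_2 \mp (1+D_2) \right).
\]

\begin{lemma}
\label{le:mult}
The functions $D_1$, $D_2$, $yT_1$, and $\Theta^\pm$ have $C^{k-2}$ extensions to a neighbourhood of the origin. We have $D_1 = D + \cO_1$, $D_2 = D^2 + \cO_1$, and
\begin{align}
y(T_1 + D_1 + 1) &= s^-y - \nu + \cO_2, \label{eq:T1} \\
\Theta^+ &= h^2(\sigma + \cO_1), \label{eq:Thp} \\
\Theta^- &= 2(1+D^2)(\ee^2-h^2) + \sigma h^2 + \cO_3 . \label{eq:Thm}
\end{align}
For $\nu \ne 0$, the MPS given by $h = 0$ in \eqref{eq:surface} has a multiplier $-1$.
\end{lemma}

\begin{proof}
We start with the last claim. At this MPS $y \ne 0$, so $V = 0$ defines a smooth local map that sends $(y_0,u_0)$ to $(y_1,u_1)$. Differentiate with respect to $h$ at $h=0$. There $\partial_h\cM = 0$ and $\partial_h(y_1,u_1) = -\partial_h(y_0,u_0) \ne 0$, so $-1$ is an eigenvalue.

The first rows of $\rD P_{\rm in}$ and $\rD P_{\rm out}$ vanish on $y=0$, so each is $y$ times a $C^{k-2}$ function. By \eqref{eq:inout} they are $y(2+\cO_1,\cO_1)$ and $y(2\phi^2+\cO_1,\cO_1)$. Hence the discontinuity map $P_{\rm disc} = P_{\rm out} \circ P_{\rm in}^{-1}$ satisfies
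\begin{equation}
\det \rD P_{\rm disc} = \phi^2 + \cO_1, \qquad
y\,\rD P_{\rm disc} = \begin{bmatrix} \phi^2y + \cO_2 & \cO_3 \\ \frac12 + \cO_1 & y + \cO_2 \end{bmatrix},
\label{eq:disc}
\end{equation}
and both expressions are $C^{k-2}$. This gives $D_1$, $D_2$, and the smoothness claims.

On our solutions $X$ and $m$ are $\cO_2$. So by \eqref{eq:Pp}, the $(1,2)$-entry of $\rD\Pg^p$ at $P_{\rm out}(y,u)$ is $-2\rho + \cO_2$, where $\rho = \nu - Qu$. For a step from $(y,u)$ to $(y',u')$ we obtain
\begin{equation}
y'\,\rD\left( P_{\rm disc} \circ \Pg^p \right) =
\begin{bmatrix} by' + \cO_2 & -2\phi^2\rho y' + \cO_3 \\ \frac{a}{2} + \cO_1 & dy' - \rho + \cO_2 \end{bmatrix}.
\label{eq:K}
\end{equation}
Taking the trace with $y' = y$ and $u = \frac{y}{1-d} + \cO_2$ yields \eqref{eq:T1}.

Multiplying two matrices of the form \eqref{eq:K} gives
\[
y_0y_1T_2 = b^2y_0y_1 - b(\rho_1y_0 + \rho_0y_1) + (dy_0-\rho_1)(dy_1-\rho_0) + \cO_3 .
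\]
By \eqref{eq:surface}, $\rho_{0,1} = (1+b)(1+d)\ee \mp Nh + \cO_2$, where $N = \frac{Q}{1+d}$. Thus
\[
y_0y_1T_2 = (1+D^2)\ee^2 - \left( (N+b-d)^2 + 2D \right)h^2 + \cO_3,
\]
and so $\Theta^+ = \left( (1-D)^2 - (N+b-d)^2 \right)h^2 + \cO_3$. The coefficient equals $\sigma$, because
\[
1 - D - (N+b-d) = (1+d)\ell, \qquad 1 - D + (N+b-d) = \frac{1-d}{1+d}\,s^- .
\]
Now $\Theta^+$ is $C^3$ and even in $h$. It vanishes on $h = 0$, where the second iterate has a multiplier $1$. Taylor's theorem in $h$ therefore gives \eqref{eq:Thp}. Finally, \eqref{eq:Thm} follows from $\Theta^- = \Theta^+ + 2y_0y_1(1+D_2)$.
\end{proof}

\subsection{Main arguments for period-doubled solutions}
\label{sub:main1}

Since $\cM$ is even in $h$, \eqref{eq:surface} implies
\begin{equation}
\partial_h\cM = 2h(\ell + \cO_1).
\label{eq:mono}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Let $m_{\rm PD}(\nu) = \cM(0,\nu)$ and fix a small $\ee > 0$. The MPS at $h=0$ is admissible by \eqref{eq:inter} and \eqref{eq:surface}. By Lemma \ref{le:mult} its multipliers are $-1$ and $-D_1 \in (-1,0)$.

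We have $s^- - s^+ = 2(1+D)$. So by \eqref{eq:three}, at this point the family of MPSs satisfies
\[
\frac{\partial m}{\partial y} = \frac{4(1+D)}{1-d}\,\ee + O(\ee^2) > 0 .
\]
Together with \eqref{eq:T1}, this shows that the multiplier crosses $-1$ with non-zero speed as $m$ varies, and that the MPS is stable on the side $s^-(m - m_{\rm PD}) > 0$.

On the centre manifold the return map can be written as $\varsigma \mapsto -(1+\theta)\varsigma + c\varsigma^3 + O(\varsigma^4)$, where $\theta$ is a regular function of $m$ vanishing at $m_{\rm PD}$ \cite[Chapters 4 and 5]{Ku04}. Its period-two points satisfy $\theta = c\varsigma^2 + o(\varsigma^2)$. Along \eqref{eq:surface} we have $\varsigma = O(h)$, while $\theta$ has exact order $h^2$ by \eqref{eq:mono}. Hence $c \ne 0$ at the bifurcation, which is the non-degeneracy condition.

By \eqref{eq:mono} the period-two solution lies on the side $\ell(m - m_{\rm PD}) > 0$. It thus coexists with the unstable MPS if $s^-\ell < 0$, and with the stable MPS if $s^-\ell > 0$.
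\end{proof}

\begin{proof}[Proof of Theorem \ref{th:branch}]
By Lemma \ref{le:surface}, the doubled solutions near $\Gamma_0$ correspond one-to-one to the admissible points of \eqref{eq:surface} with $h > 0$.

\myStep{1}{Determine admissibility.}
We have $y_0 > y_1$, and $y_1$ is strictly decreasing in $h$. So both velocities are positive exactly when $\ee > 0$ and $h$ is less than the zero of $y_1$, which is $\ee + O(\ee^2)$. If $p=1$ nothing more is required, and we call this zero $h_{\rm GZ}$.

Let $p \ge 2$. On this range of $h$ we have $u_0 \ge \frac{\ee}{1+E} + O(\ee^2)$, so the crossings \eqref{eq:inter} that follow $(y_0,u_0)$ have $X^{(i)} < 0$. Since $u_1 = \frac{\ee}{1+E} - \frac{h}{1-E} + \cO_2$, each $X^{(i)}$ that follows $(y_1,u_1)$ is strictly increasing in $h$ and vanishes at some $h = \frac{1-E}{1+E}\,\ee + O(\ee^2)$. Let $h_{\rm GZ}$ be the least of these $p-1$ zeros.

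In both cases the solution is admissible exactly for $0 < h < h_{\rm GZ} = r_{\rm GZ}\ee + O(\ee^2)$, and it grazes at $h_{\rm GZ}$. Put $m_{\rm GZ} = \cM(h_{\rm GZ},\nu)$. By \eqref{eq:mono}, $\cM$ is strictly monotone in $h > 0$. Also $\cM(r\ee,\nu) = C(r)\nu^2 + O(\nu^3)$. This proves the claims on existence and uniqueness.

\myStep{2}{Determine stability.}
Here $y_0y_1 > 0$ and $0 < D_2 < 1$. So the solution is asymptotically stable if $\Theta^+ < 0 < \Theta^-$, and is a saddle if $\Theta^+ > 0$ or $\Theta^- < 0$. By \eqref{eq:Thp}, $\Theta^+$ has the sign of $\sigma$, which gives (a).

Suppose $\sigma < 0$ and put $h = r\ee$. By \eqref{eq:Thm},
\[
\ee^{-2}\Theta^- = 2(1+D^2)\left( 1 - \frac{r^2}{r_2^2} \right) + O(\ee)
\]
in the $C^1$ norm on $0 \le r \le 2$. So $\Theta^-$ has exactly one zero there. It is simple and lies at $r = r_2 + O(\ee)$. This gives (b) and (c).
\end{proof}

\section{Calculations for chaotic solutions}
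\label{sec:chaos}

Throughout this section $p \ge 2$ and $\Lambda \ne 0$. We now put $\ee = \nu/\Lambda$ and scale
\[
y = \ee v, \qquad u = \ee w, \qquad m = \Lambda\lambda\ee^2 .
\]
The equations below extend smoothly to $\ee \le 0$, but describe orbits only for $\ee > 0$. In \S\ref{sub:runs} we study strings of impacts spaced $p$ loops apart. We join such strings in \S\ref{sub:join}, and complete the proofs in \S\ref{sub:main2}.

\subsection{Runs}
\label{sub:runs}

The functions $\ee^{-2}V_1$ and $\ee^{-1}V_2$ are $C^{k-2}$, including at $\ee = 0$. So by the implicit function theorem, $V = 0$ defines a map $(v',w') = \cF_\ee(v,w)$ that is $C^{k-2}$ in $(v,w,\lambda,\ee)$. Its limit $\cF_0$ is
\begin{equation}
v' = \sqrt{-\phi^2Ev^2 + Qw^2 - 2\Lambda w + \Lambda\lambda}, \qquad w' = v' - Ew,
\label{eq:F0}
\end{equation}
and $\cF_\ee$ is defined near any point at which the radicand is positive. By \eqref{eq:inter}, a step of $\cF_\ee$ is admissible for small $\ee > 0$ if $v$, $w$, and $v'$ are bounded below by a positive constant.

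A {\em run} of length $L \ge 1$ is an orbit $(v_i,w_i)$, $i = 1,\ldots,L+1$, of $\cF_0$ with $v_1 = w_1$, $w_1,\ldots,w_L > 0$, and $w_{L+1} = 0$. Put $w_0 = 0$. Then $v_i = w_i + Ew_{i-1} > 0$, and runs correspond to the positive solutions of
\begin{equation}
\Lambda(w_i^2 - 2w_i + \lambda) - w_{i+1}(w_{i+1} + 2Ew_i) - Dw_{i-1}(2w_i + Ew_{i-1}) = 0, \quad i = 1,\ldots,L.
\label{eq:run}
\end{equation}
Let $W_L(t)$ be the second component of $\cF_0^L(t,t)$. A run is {\em non-degenerate} if $W_L'(w_1) \ne 0$. Since the $i^{\rm th}$ equation of \eqref{eq:run} has derivative $-2v_{i+1} \ne 0$ in $w_{i+1}$, this is equivalent to invertibility of the Jacobian matrix of \eqref{eq:run}. We also count the single point $(0,0)$ as a run of length zero. It is non-degenerate because $W_0(t) = t$.

From \eqref{eq:F0},
\begin{equation}
W_1(t) = \frac{\Lambda(t^2 - 2t + \lambda)}{Et + \sqrt{E^2t^2 + \Lambda(t^2-2t+\lambda)}} .
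\label{eq:W1}
\end{equation}
So for $\lambda < 1$, each positive value of $t = 1 \pm \sqrt{1-\lambda}$ starts a non-degenerate run of length one. The next result is proved in Appendix \ref{app}.

\begin{lemma}
\label{le:two}
A non-degenerate run of length two exists if
\begin{enumerate}
\item[(a)] $\lambda \le 0$ and \eqref{eq:extra} holds, or
\item[(b)] $\lambda = 1$, $\Lambda > 0$, and $\Lambda \ne DE$.
\end{enumerate}
\end{lemma}

\subsection{Joining runs}
\label{sub:join}

A {\em connector} is a solution of \eqref{eq:link} with $j = 1$ or $j = p+1$. In both cases $(A^j)_{12} \ne 0$, since $A^{p+1} = -EA$. Divide both components of \eqref{eq:link} by $\ee$. At $\ee = 0$ they read $c_1w = 0$ and $c_2w = w' - v'$, for constants $c_1 \ne 0$ and $c_2$. So for $(v,v',\lambda)$ in any compact set and small $\ee$, we can solve for $w$ and $w'$:
\begin{equation}
w = \ee G(v,v'), \qquad w' = v' + \ee H(v,v').
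\label{eq:conn}
\end{equation}
Here $G$ and $H$ are $C^{k-2}$ and depend also on $(\lambda,\ee)$. The important feature is that $v$ and $v'$ can be chosen independently.

Fix $j$, and consider strings of $L_n$ steps of $\cF_\ee$ joined by connectors. Let $t_n$ and $s_n$ be the first and last scaled velocities of the $n^{\rm th}$ string. By \eqref{eq:conn}, the equations for the whole chain are
\begin{equation}
\cF_\ee^{L_n}\big( t_n,\ t_n + \ee H(s_{n-1},t_n) \big) = \big( s_n,\ \ee G(s_n,t_{n+1}) \big).
\label{eq:chain}
\end{equation}

\begin{lemma}
\label{le:join}
Take finitely many non-degenerate runs at $\lambda = \lambda_0$, and a compact interval $K$ whose interior contains their first and last velocities. The following hold for all $(\lambda,\ee)$ near $(\lambda_0,0)$, uniformly over sequences of these runs.
\begin{enumerate}
\item[(a)] For each sequence indexed by $\mathbb{Z}$, \eqref{eq:chain} has a locally unique solution with every $(t_n,s_n)$ within $O(|\lambda-\lambda_0| + |\ee|)$ of the values for the $n^{\rm th}$ run. The same holds for sequences indexed by $n \ge 1$ with $s_0 \in K$ prescribed, and by $n \le -1$ with $t_0 \in K$ prescribed.
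\item[(b)] These solutions are $C^{k-2}$ in $(\lambda,\ee)$ and in the prescribed value.
\item[(c)] If two solutions use the same runs for $|n - n_0| \le M$, then their values at $n_0$ differ by $O(2^{-M})$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $\ee = 0$ the $n^{\rm th}$ equation involves only $(t_n,s_n)$, and its Jacobian determinant is $W_{L_n}' \ne 0$. So near the run it is equivalent to
\begin{equation}
(t_n,s_n) = \Omega_n(s_{n-1},t_{n+1};\lambda,\ee),
\label{eq:contr}
\end{equation}
where $\Omega_n : K^2 \to K^2$ is one of finitely many $C^{k-2}$ functions. At $\ee = 0$ these functions do not depend on $(s_{n-1},t_{n+1})$. Thus for small $\ee$, \eqref{eq:contr} defines a contraction with constant $\frac12$ on sequences in $K^2$ with the supremum norm. This gives (a), and the implicit function theorem in the space of bounded sequences gives (b). Applying the Lipschitz bound $M$ times gives (c).
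\end{proof}

If $j=1$ and all runs have positive length, the solutions are admissible for small $\ee > 0$, because a one-loop connector has no intermediate crossings. For $\Lambda < 0$ we also need the following.

\begin{lemma}
\label{le:neg}
If $\Lambda < 0$, $\lambda_0 = 1$, and $j = p+1$, then the solutions of Lemma \ref{le:join} are admissible for small $\ee > 0$, even when runs of length zero are used, provided any prescribed velocity is positive.
\end{lemma}

\begin{proof}
A connector starts from $P_{\rm out} = \ee^2(\phi^2v^2, G) + O(\ee^3)$. In the coordinates $\ee^{-2}(X,U)$, the map $\Pg$ converges as $\ee \to 0$ to an affine map $\mathcal{L}$. Its linear part is similar to $A$ and has $(1,2)$-entry $-2\alpha\omega a_{12} < 0$. Its fixed point has first coordinate $X^* = \frac{\Lambda\lambda}{1+E} < 0$.

At $\ee = 0$, let $X^* + e_i$ be the first coordinate of $\mathcal{L}^i(\phi^2v^2,G)$. Then $e_0 = \phi^2v^2 - X^* > 0$ and $e_{p+1} = v'^2 - X^* > 0$. Since $e_{i+p} = -Ee_i$, we have $e_1 < 0$. So by \eqref{eq:Ai},
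\[
e_i = S_ie_1 - \delta S_{i-1}e_0 \le 0, \qquad i = 1,\ldots,p.
\]
Hence every intermediate crossing has $X \le \ee^2X^* + O(\ee^3) < 0$.

It remains to check the velocity in a run of length zero. There \eqref{eq:chain} gives
\[
t_n = s_n = \ee\big( G(0,t_{n+1}) - H(s_{n-1},0) \big) + O(\ee^2).
\]
By compactness it suffices to show that $G(0,v') > H(v,0)$ at $\ee = 0$, for all $v$ and $v'$. The point $(0,G(0,v'))$ starts a connector, so its image under $\mathcal{L}$ has first coordinate $X^* + e_1 < X^*$. By \eqref{eq:inout} the point $(0,H(v,0))$ ends a connector. Its image has first coordinate $X^* + e_{p+2} = X^* - Ee_2 \ge X^*$, where we used $p \ge 2$. The first component of $\mathcal{L}$ is decreasing in the second variable, so $G(0,v') > H(v,0)$.
\end{proof}

\subsection{Main arguments for chaotic solutions}
\label{sub:main2}

\begin{proof}[Proof of Theorem \ref{th:horse}]
By compactness it suffices to work near one $\lambda_0 \in J$. If $0 < \lambda_0 < 1$, take the two runs of length one. If $\lambda_0 \le 0$, take the run of length one and the run of Lemma \ref{le:two}(a). With $j=1$, Lemma \ref{le:join} assigns an admissible orbit to each bi-infinite sequence of the two runs.

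Send each sequence to the first impact of its string $n=0$. This map is continuous by Lemma \ref{le:join}(c). An impact determines its whole orbit, since the flow and the reset are invertible near grazing. The orbit determines the division into strings, because first impacts have $w - v = O(\ee)$, while at all other impacts $w - v$ is bounded away from zero. Finally, distinct runs have distinct first velocities. So the map is injective, and hence a homeomorphism onto a compact set. It conjugates the shift to the first return map of this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tang}]
Let $\lambda_0 = 1$. If $\Lambda > 0$, take $j=1$ and the run of Lemma \ref{le:two}(b). If $\Lambda < 0$, take $j = p+1$ and the run of length zero. We apply Lemma \ref{le:join} to this single run, with $K$ containing $1$ and $E$ in its interior. All orbits below are admissible for small $\ee > 0$, by Lemma \ref{le:neg} and the remark preceding it. So along them the map from one impact to the next is a $C^k$ local diffeomorphism.

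\myStep{1}{Construct the saddle and its manifolds.}
By uniqueness the bi-infinite solution is constant in $n$, so it is a periodic solution $\Upsilon$. The half-infinite solutions give $C^{k-2}$ functions $t_1 = \hat{t}(s_0)$ and $s_{-1} = \hat{s}(t_0)$. Define arcs in the $(v,w)$-plane by
\[
\cW^s = \left\{ \big( s,\ \ee G(s,\hat{t}(s)) \big) : s \text{ near } E \right\}, \qquad
\cW^u = \left\{ \big( t,\ t + \ee H(\hat{s}(t),t) \big) : t \text{ near } 1 \right\}.
\]
By Lemma \ref{le:join}(c), forward orbits from $\cW^s$ and backward orbits from $\cW^u$ converge uniformly to $\Upsilon$.

By \eqref{eq:disc}, the product of the multipliers of $\Upsilon$ is $\phi^6\delta^{2p+1} + O(\ee)$ if $\Lambda > 0$, and $\phi^2\delta^{p+1} + O(\ee)$ if $\Lambda < 0$. Both lie in $(0,1)$ because $\phi^2E < 1$.

A multiplier of modulus one would give a non-zero bounded solution of the variational equation along $\Upsilon$. Its $(t_n,s_n)$-components would satisfy the linearisation of the contraction \eqref{eq:contr}, so would vanish. By \eqref{eq:conn} the whole solution would then vanish, a contradiction. Thus $\Upsilon$ is hyperbolic. It is not a sink, because other orbits converge to it backwards in time. So it is a dissipative saddle, and $\cW^s$ and $\cW^u$ are arcs of its stable and unstable manifolds.

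\myStep{2}{Locate the tangency.}
The displacement of $\cF_\ee(\cW^u)$ from $\cW^s$ is the $C^{k-2}$ function
\[
\Delta(t,\lambda,\ee) = w - \ee G(v,\hat{t}(v)), \qquad \text{where } (v,w) = \cF_\ee\big( t,\ t + \ee H(\hat{s}(t),t) \big).
\]
At $\ee = 0$ it equals $W_1$. So at $(t,\lambda,\ee) = (1,1,0)$ we have $v = E$, and \eqref{eq:W1} gives
\[
\Delta = \Delta_t = 0, \qquad \Delta_{tt} = \frac{\Lambda}{E} \ne 0, \qquad \Delta_\lambda = \frac{\Lambda}{2E} \ne 0 .
\]
By the implicit function theorem, $\Delta = \Delta_t = 0$ has a $C^{k-3}$ solution $t(\ee)$, $\lambda(\ee)$, with $\lambda(\ee) = 1 + O(\ee)$. This is a homoclinic tangency. It is quadratic because $\Delta_{tt} \ne 0$, and it unfolds with non-zero speed because $\Delta_\lambda \ne 0$. The theorem follows with $m_{\rm HT} = \Lambda\ee^2\lambda(\ee)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:strange}]
We use three known results. In the first two, a $C^\infty$ one-parameter family of surface diffeomorphisms unfolds, with non-zero speed at a parameter value $m_0$, a quadratic homoclinic tangency of a dissipative saddle. Both concern orbits in a small neighbourhood of the closure of the homoclinic orbit.
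\begin{enumerate}
\item[(i)] Arbitrarily near $m_0$ there are intervals in which a residual set of parameter values gives infinitely many sinks \cite{Ne79,Ro83}.
\item[(ii)] There are parameter intervals converging to $m_0$ on which first return maps, after smooth changes of coordinates and parameter, converge to the family $(x_1,x_2) \mapsto (x_1^2+c,0)$. The convergence is $C^2$ on compact sets of $(x_1,x_2,c)$. This is the rescaling lemma of \cite{GoSh08}; see \cite[\S 3.4]{PaTa93} for linearisable saddles.
\item[(iii)] Every family sufficiently $C^2$-close to $(x_1,x_2) \mapsto (x_1^2+c,0)$ has an ergodic, hyperbolic, physical SRB measure for a set of $c$ of positive Lebesgue measure. This is the main theorem of Berger \cite{Be19}, which extends \cite{MoVi93}.
\end{enumerate}
The orbits in Theorem \ref{th:tang} do not graze. So near the closure of the homoclinic orbit the impact map is a $C^\infty$ family of diffeomorphisms onto its image. Now (i) gives (a), while (ii) and (iii) give (b).
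\end{proof}

\section{Discussion}
\label{sec:conc}

Criticality normally depends on third derivatives. At resonant grazing it does not, because the dominant nonlinearity comes from solving the quadratic equations \eqref{eq:V} for the next impact velocity. For $p \ge 2$ the same equations force complicated dynamics. Thus, although resonance can stabilise an MPS, it does not produce a neighbourhood of parameter space that is free of chaos.

Simpson and Ghosh \cite{SiGh26} remarked that resonant grazing resembles homoclinic doubling, yet does not seem to occur in cascades. For $p=1$, \eqref{eq:Thp} gives a partial explanation. The product $y_0y_1T_2$ does not vanish at $m = m_{\rm GZ}$, so the trace is singular there. Hence, when $\sigma \ne 0$, the grazing curve of the doubled solution carries no further resonant points near the original one.

Several questions remain. We have not proved chaos for $p=1$, where the connectors of \S\ref{sub:join} are unavailable, nor determined the criticality at $m_2$. The attractors of Corollary \ref{co:strange} are found in narrow parameter windows. We do not claim that they are the apparently robust attractors computed in \cite{GoSi26}. On the grazing curve itself, Theorem \ref{th:horse} proves that the damped linear oscillator has a chaotic set just above each resonant frequency with $p \ge 2$, but the existence of a chaotic attractor there is still open.

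\appendix

\section{Additional calculations for runs of length two}
\label{app}

\begin{proof}[Proof of Lemma \ref{le:two}(a)]
For $L=2$, \eqref{eq:run} reads
\begin{align}
\Lambda(w_1^2 - 2w_1 + \lambda) - w_2(w_2 + 2Ew_1) &= 0, \label{eq:r1} \\
\Lambda(w_2^2 - 2w_2 + \lambda) - Dw_1(2w_2 + Ew_1) &= 0. \label{eq:r2}
\end{align}
Let $t_+ = 1 + \sqrt{1-\lambda}$. For $w_1 \ge t_+$, \eqref{eq:r1} defines a continuous function $w_2$ that vanishes at $t_+$, is positive beyond it, and has $w_2/w_1 \to q$ as $w_1 \to \infty$. The left-hand side of \eqref{eq:r2} is negative at $w_1 = t_+$ because $\lambda \le 0$. It is positive for large $w_1$ by \eqref{eq:extra}. So a positive solution exists.

Let $B$ be the Jacobian matrix of \eqref{eq:r1}--\eqref{eq:r2} at this solution. Its off-diagonal entries are negative. Using the two equations, we find that $B$ maps $(w_1,w_2)$ to $2\Lambda(w_1-\lambda,\,w_2-\lambda)$, which has positive components. Thus $B_{11}w_1 > |B_{12}|w_2$ and $B_{22}w_2 > |B_{21}|w_1$, so $\det B > 0$.
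\end{proof}

\begin{proof}[Proof of Lemma \ref{le:two}(b)]
Let $\chi = \phi\sqrt{E} < 1$. On the positive quadrant introduce coordinates $v > 0$ and $0 < \theta < 1$ by $w_2 = v\theta$ and $Ew_1 = v(1-\theta)$. With $\lambda = 1$, \eqref{eq:r1}--\eqref{eq:r2} become
\[
\Lambda(1-w_1)^2 = v^2\theta(2-\theta), \qquad \Lambda(1-w_2)^2 = \chi^2v^2(1-\theta^2).
\]
Take either square root of the first equation and the positive square root of the second, then divide by $v$:
\[
\frac{\sqrt{\Lambda}}{v} = \frac{\sqrt{\Lambda}\,(1-\theta)}{E} \pm \sqrt{\theta(2-\theta)}, \qquad
\frac{\sqrt{\Lambda}}{v} = \sqrt{\Lambda}\,\theta + \chi\sqrt{1-\theta^2}.
\]
These operations preserve non-degeneracy because the square roots are non-zero. The second equation determines $v > 0$. So it suffices to find a simple zero in $(0,1)$ of one of the functions
\[
g_\pm(\theta) = \pm\sqrt{\theta(2-\theta)} - \chi\sqrt{1-\theta^2} + \sqrt{\Lambda}\left( \frac{1-\theta}{E} - \theta \right).
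\]
Note that $g_\pm(0) = \sqrt{\Lambda}/E - \chi$ has the sign of $\Lambda - DE$.

If $\Lambda > DE$, then $g_-(0) > 0 > g_-(1)$. Since $g_-$ is convex, it has a simple zero.

If $\Lambda < DE$, then $g_+(0) < 0$, while
\[
g_+\left(\tfrac12\right) = \tfrac{\sqrt3}{2}(1-\chi) + \tfrac{\sqrt{\Lambda}}{2}\left( \tfrac1E - 1 \right) > 0 .
\]
On $(0,\frac12]$ we have $\theta(2-\theta) \le 1-\theta^2$, so
\[
g_+''(\theta) = -\big(\theta(2-\theta)\big)^{-3/2} + \chi\big(1-\theta^2\big)^{-3/2} < 0 .
\]
Thus $g_+$ is concave on $[0,\frac12]$ and changes sign there, so it has a simple zero.
\end{proof}

\end{document}
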